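\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tp}{\widetilde\phi}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sS}{\mathsf S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\sJ}{\mathsf J}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Active Liquid Crystals with Nondecaying Data]
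{Global Existence, Uniqueness and Sharp Regularity for Active Liquid Crystals with Nondecaying Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible $Q$-tensor system for active nematics in the whole space, with data whose energy is only uniformly locally finite. In two dimensions, every such datum generates a unique global weak solution. No decay, smallness or additional regularity is needed. In three dimensions, global weak solutions exist when the initial energy in balls of radius $R$ satisfies an Osgood condition, which allows growth like $R^2\sqrt{\log R}$. We also show that, in two dimensions and with nonzero alignment parameter, $H^{s+1}\times H^s$ regularity with $s>0$ is propagated for all data if and only if $s<3/2$.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of elongated particles whose axes are locally aligned. The Landau-de Gennes theory records the direction and the degree of this alignment in a symmetric traceless matrix $Q$. The isotropic phase is $Q=0$, and in the plane the isolated zeros of $Q$ represent defects.

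In an active nematic the particles consume energy and exert stress on the surrounding fluid. This sustains disordered flows and populations of defects throughout the sample. The energy of such a state is proportional to the volume that it fills. For a large sample it is therefore natural to assume a bound on the energy in each unit ball, and no decay at infinity.

We work with the model of Giomi-Mahadevan-Chakraborty-Hagan \cite{GMCH} at constant concentration, in the form given by Chen-Majumdar-Wang-Zhang \cite{CMWZ}:
\begin{equation}\label{sys}
\begin{cases}
\del_tQ+u\cdot\na Q+Q\Omega-\Omega Q-\lambda|Q|D=\Gamma H,\\
\del_tu+u\cdot\na u+\na P-\mu\Delta u\\
\qquad=\na\cdot\big(-\na Q\odot\na Q-\lambda|Q|H+Q\Delta Q-\Delta Q\,Q+\kappa Q\big),\\
\na\cdot u=0.
\end{cases}
\end{equation}
Here $x\in\R^d$ with $d=2,3$, $u$ is the velocity and $P$ is the pressure. The matrices $D$ and $\Omega$ are the symmetric and skew parts of $(\na u)_{\alpha\beta}=\del_\beta u_\alpha$, and $(\na Q\odot\na Q)_{\alpha\beta}=\del_\alpha Q:\del_\beta Q$. The molecular tensor is
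\[
H=\Delta Q-f(Q),\qquad f(Q)=aQ-b\Big(Q^2-\frac{|Q|^2}{d}\mathrm I_d\Big)+c|Q|^2Q.
\]
The constants $c,\Gamma,\mu$ are positive. The constants $a,b$, the alignment parameter $\lambda$ and the activity $\kappa$ are arbitrary real numbers.

For the passive Beris-Edwards system, Paicu-Zarnescu \cite{PZ1,PZ2} constructed global weak solutions of finite energy, and regular solutions when $d=2$. Uniqueness of these weak solutions for $d=2$ is due to De Anna \cite{DA} and De Anna-Zarnescu \cite{DZ}. Du-Hu-Wang \cite{DHW} constructed suitable weak solutions of the corotational system for $d=3$. For \eqref{sys}, global weak solutions with data in $H^1\times L^2$ were obtained in \cite{CMWZ}. For $d=2$, that paper also gives weak-strong uniqueness and states that $H^{s+1}\times H^s$ regularity is propagated for all $s>0$. Later work for $d=3$ concerns weak-strong uniqueness \cite{YL}, small strong solutions \cite{YY}, and local solutions for small data in $L^\infty\times\mathrm{BMO}^{-1}$ \cite{Y}.

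Large nondecaying data have been studied mainly for the Navier-Stokes equations. In the plane, global solutions exist for bounded data \cite{GMS,Z,G} and for uniformly locally square integrable data \cite{Bas}. The bounds in \cite{GMS,Z,G} use the maximum principle for the vorticity, which \eqref{sys} does not have. In three dimensions the theory was begun by Lemari\'e-Rieusset \cite{LR}. Bradshaw-Tsai \cite{BT} proved global existence when the initial energy in balls of radius $R$ is $o(R^2)$, uniformly in the center. See \cite{KT,FL,BKT} for other classes of data, and \cite{BKO} for a recent local theory.

We prove the following results for \eqref{sys}.
\begin{enumerate}
\item For $d=2$, all data that are uniformly locally in $H^1\times L^2$ generate a global weak solution (Theorem \ref{thm-ex}). It is unique among all weak solutions (Theorem \ref{thm-un}). This removes the finite energy hypothesis from the existence theorem of \cite{CMWZ}, and the strong solution from its uniqueness theorem.
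\item For $d=3$, global weak solutions exist under an Osgood condition on the energy relative to any constant equilibrium (Theorem \ref{thm-ex}). The condition admits arbitrary perturbations of uniformly locally finite energy in an infinite slab. This range of data appears to be new even for the Navier-Stokes equations.
\item For $d=2$, the regularity $H^{s+1}\times H^s$, global or uniformly local, is propagated for $0<s<3/2$, and for all $s>0$ if $\lambda=0$ (Theorem \ref{thm-reg}). If $\lambda\ne0$, propagation fails for every $s\ge3/2$ (Theorem \ref{thm-loss}). The range of $s$ in \cite[Theorem 4.1]{CMWZ} must therefore be restricted.
\end{enumerate}
We do not remove the growth condition for $d=3$; the corresponding question is open already for the Navier-Stokes equations ({\it cf.} \cite{BT}). We also do not claim that our rates of growth in time are optimal.

The main difficulty in the existence proof is that energy may arrive from infinity in finite time. We start from local energy estimates on large balls, as in \cite{LR,BT}. When the initial energy in a ball of radius $R$ is of order $R^2$, these estimates give a lifespan that does not increase with $R$. Our observation is that the rate at which energy can enter a large ball is controlled by the largest energy in a \emph{unit} ball. We let the radius evolve by an ordinary differential equation driven by that quantity, and show that the radius stays finite. A radius that depends on the solution was used earlier by Zelik \cite{Z}, together with vorticity bounds. Our argument uses only the energy.

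Uniqueness and regularity both follow from one localized linear estimate. For uniqueness we use it in $H^{1/2}\times H^{-1/2}$, the level chosen in \cite{DZ}. The exponent $3/2$ comes from the Bourdaud-Meyer theorem \cite{BM} on the absolute value in Sobolev spaces. To show that the solutions really lose regularity at $s=3/2$, we construct one that stays exponentially close to a steady flow in which $Q$ vanishes on a circle.

The local energy estimates are derived in \S2 and used in \S3 to construct weak solutions. Regularity, uniqueness and loss of regularity are treated in \S4, \S5 and \S6. Appendix A collects the analytic lemmas, and Appendix B proves the linear estimate.

\section{The Local Dissipation Principle and A Priori Estimates}

We first fix the notation. Let $S_0^d$ be the space of symmetric traceless matrices, let $A:B=A_{\alpha\beta}B_{\alpha\beta}$, and let $(\na\cdot A)_\alpha=\del_\beta A_{\alpha\beta}$. Repeated indices are summed. We write $L^pH^s$ for $L^p(0,T;H^s(\R^d))$, and similarly $L^pL^q$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_y=\chi(\cdot-y)$. For any of these spaces $X$, the uniformly local space $X_\ul$ has the norm
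\[
\|g\|_{X_\ul}=\sup_{y\in\R^d}\|\chi_yg\|_X.
\]
The supremum is taken after the integration in time. Other cutoffs give equivalent norms.

Let $\pa$ be the Leray projector. If a vector field $\psi$ is supported in a fixed ball, then
\begin{equation}\label{decay}
|\na\pa\psi(x)|\le C\|\psi\|_{H^3}\jb{x}^{-d-1},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\end{equation}
Thus $\langle\pa\na\cdot\Sigma,\psi\rangle=-\int\Sigma:\na\pa\psi$ defines $\pa\na\cdot\Sigma$ for uniformly local $\Sigma$. It vanishes when $\Sigma$ is constant.

For a matrix $A$ with skew part $A^{\rm a}$ and symmetric traceless part $A^{\rm s}$, set
\[
S(Q)A=A^{\rm a}Q-QA^{\rm a}+\lambda|Q|A^{\rm s}\in S_0^d.
\]
The adjoint is $S(Q)^*B=BQ-QB+\lambda|Q|B$ for $B\in S_0^d$. The map $Q\mapsto S(Q)$ is Lipschitz and positively homogeneous of degree one. The duality between $S$ and $S^*$ expresses the cancellations found in \cite{PZ2,CMWZ}.

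Fix a constant $Q_*\in S_0^d$ with $f(Q_*)=0$, taking $Q_*=0$ if $d=2$, and put $\tQ=Q-Q_*$. Unless stated otherwise, constants $C,c_0>0$ depend only on the coefficients and on $Q_*$. After projection, \eqref{sys} is the case $\ve=0$ of
\begin{equation}\label{reg}
\begin{cases}
\del_tQ+u\cdot\na Q-S(Q)\na u=\Gamma H,\\
\del_tu+\ve\Delta^2u-\mu\Delta u=\pa\na\cdot\Sigma,\qquad\na\cdot u=0,\\
\Sigma=-u\otimes u-\na Q\odot\na Q-S(Q)^*H+\kappa\tQ.
\end{cases}
\end{equation}
By a \emph{regularized solution} we mean a solution with $0<\ve\le1$ such that, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
(\tQ,u)\in C([0,T];H^1\times L^2),\qquad \tQ,u\in L^2H^2,\\
\del_tQ\in L^2L^2,\qquad\del_tu\in L^2H^{-2}.
\end{gathered}
\end{equation}

The function $f$ is the gradient on $S_0^d$ of $F(Q)=\frac a2|Q|^2-\frac b3\operatorname{tr}(Q^3)+\frac c4|Q|^4$. As in \cite{CMWZ}, we add a large quadratic term to $F$. Choose $M$ so large that
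\[
W(Q)=F(Q)-F(Q_*)+\tfrac M2|\tQ|^2\qquad\text{satisfies}\qquad W''(Q)\ge c_0(1+|\tQ|^2).
\]
Both $W$ and $W'$ vanish at $Q_*$. Hence $W$ is comparable to $|\tQ|^2+|\tQ|^4$, and $|W'|$ to $|\tQ|+|\tQ|^3$. Define
\begin{gather*}
K=\Delta Q-W'(Q)=H-M\tQ,\qquad e=\tfrac12|u|^2+\tfrac12|\na Q|^2+W(Q),\\
\cD=|\na u|^2+|\na^2Q|^2+|\na Q|^2+|\na Q|^3+|\tQ|^2+|\tQ|^6,\\
E_R(t)=\sup_{y\in\R^d}\Big(\sup_{0\le\tau\le t}\int_{B_R(y)}e(\tau)\,dx+\int_0^t\!\!\int_{B_R(y)}\cD\,dx\,d\tau\Big).
\end{gather*}
For a regularized solution, $E_R(t)$ is finite by Sobolev embedding.

\begin{Proposition}\label{prop-local}
There is $R_0\ge1$ such that every regularized solution satisfies, for $R\ge R_0$ and $t\ge0$,
\begin{equation}\label{local}
\begin{split}
E_R(t)\le{}& CE_R(0)+C\int_0^t\min\{R^d,E_R(\tau)\}\,d\tau\\
&+\frac CR\sup_y\int_0^t\!\!\int_{B_R(y)}(|u|^2+|u|^3)\,dx\,d\tau.
\end{split}
\end{equation}
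The constants $R_0$ and $C$ are independent of $\ve$ and of the solution.
\end{Proposition}

\begin{proof}
Let $\phi=\chi((x-y)/R)^4$, and let $P=\Delta^{-1}\del_\alpha\del_\beta\Sigma_{\alpha\beta}$. We pair the first equation of \eqref{reg} with $-\phi K-\na\phi\cdot\na Q\in L^2L^2$ and the second with $\phi u\in L^2H^2$. This is allowed by \eqref{class}. Since
\[
\del_\alpha Q:K=\del_\beta(\na Q\odot\na Q)_{\alpha\beta}-\del_\alpha\big(\tfrac12|\na Q|^2+W\big)
\]
and $S(Q)^*H:\na u=H:S(Q)\na u$, we obtain
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int\phi e+\int\phi\big(\mu|\na u|^2+\Gamma|K|^2\big)
={}&\int\phi\,\mathcal I+\int(Pu-\mathcal F)\cdot\na\phi\\
&-\ve\int\Delta u\cdot\Delta(\phi u),
\end{split}
\end{equation}
where
\begin{align*}
\mathcal I&=M\tQ:(S(Q)\na u-\Gamma K)-\kappa\tQ:\na u,\\
\mathcal F_\beta&=\del_\beta Q:(S(Q)\na u+\Gamma H)+(|u|^2-e)u_\beta+u_\alpha(\Sigma_{\alpha\beta}+\mu\del_\beta u_\alpha).
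\end{align*}

We first show that the left side controls $\cD$. Three integrations by parts give
\begin{align*}
\int\phi|K|^2&=\int\phi\big(|\Delta Q|^2+|W'|^2+2W''[\del_\beta Q,\del_\beta Q]\big)+2\int\del_\beta\phi\,\del_\beta Q:W',\\
\int\phi|\na^2Q|^2&\le\int\phi|\Delta Q|^2+C\int|\na\phi||\na Q||\na^2Q|,\\
\int\phi|\na Q|^3&\le C\int\phi|\tQ||\na Q||\na^2Q|+C\int|\na\phi||\tQ||\na Q|^2.
\end{align*}
The lower bound on $W''$ controls $(1+|\tQ|^2)|\na Q|^2$. Therefore
\begin{equation}\label{coercive}
\int\phi\,\cD\le C\int\phi\big(|\na u|^2+|K|^2\big)+C\int|\na\phi|\,\cD.
\end{equation}

Next we bound the right side of \eqref{identity}. By the definition of $\cD$,
\[
|Q|\le C+\cD^{1/6},\qquad |H|+|K|\le C\cD^{1/2},\qquad|\na Q|^2+W\le C\cD^{2/3}.
\]
With $\mathcal G=\cD+|u|^2+|u|^3$, it follows that
\begin{equation}\label{stress}
|\Sigma|\le C(\mathcal G^{2/3}+\mathcal G^{1/2}),\qquad|\mathcal F|\le C\mathcal G.
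\end{equation}
For every $\nu>0$, by treating large and bounded values of $|\tQ|$ separately,
\[
|\mathcal I|\le C(|\tQ|+|\tQ|^2)\cD^{1/2}\le\nu\cD+C_\nu\min\{1,e\}.
\]
Since $|\na\phi|+|\Delta\phi|\le CR^{-1}\phi^{1/2}$, we also have $-\ve\Delta u\cdot\Delta(\phi u)\le CR^{-2}\mathcal G$ on $B_{2R}(y)$.

For the pressure, split $\Sigma$ into $\Sigma_1=\Sigma1_{\{|\Sigma|>1\}}$ and $\Sigma_2=\Sigma-\Sigma_1$. By \eqref{stress}, $|\Sigma_1|^{3/2}+|\Sigma_2|^2\le C\mathcal G$. We may subtract any function of time from $P$, because $\int u\cdot\na\phi=0$. Lemma \ref{lem-pressure}(i), with $p=3/2$ and $p=2$, and Young's inequality give
\[
\Big|\int_0^t\!\!\int Pu\cdot\na\phi\Big|\le\frac CR\sup_z\int_0^t\!\!\int_{B_R(z)}\mathcal G.
\]

Now integrate \eqref{identity} in time, use \eqref{coercive}, fix $\nu$ small, and cover $B_{2R}(y)$ by boundedly many balls of radius $R$. The supremum over $y$ gives \eqref{local} with an additional term $CR^{-1}E_R(t)$ on the right. This term is absorbed for $R\ge R_0$.
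\end{proof}

The next proposition is the key step.

\begin{Proposition}\label{prop-apriori}
Let $Z:[1,\infty)\to[0,\infty)$ be nondecreasing. If $d=3$, assume that
\begin{equation}\label{osgood}
\int_1^\infty\frac{R^3\,dR}{(R^2+Z(R))^2}=\infty.
\end{equation}
For every $T>0$ there is $R_T<\infty$, depending only on $T$, $Z$, $Q_*$ and the coefficients, such that every regularized solution with $E_R(0)\le Z(R)$ for all $R\ge1$ satisfies
\begin{equation}\label{apriori}
E_R(T)\le C\min\big\{Z(R)+TR^d,\ e^{CT}Z(R)\big\}\qquad\text{for all }R\ge R_T.
\end{equation}
If $d=2$, one can take $R_T=\exp\big(C(1+T)(1+T+Z(1))\big)$.
\end{Proposition}

\begin{proof}
The function
\[
\Theta(t)=1+\sup_y\int_{B_1(y)}|u(t)|^2\,dx
\]
is continuous by \eqref{class}. On a unit ball $B$, the Gagliardo-Nirenberg inequality reads
\[
\int_B|u|^3\le C\|u\|_{L^2(B)}^{3-d/2}\|\na u\|_{L^2(B)}^{d/2}+C\|u\|_{L^2(B)}^3.
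\]
By Young's inequality, for every $\nu>0$,
\[
\frac1R\int_B(|u|^2+|u|^3)\le\nu\int_B|\na u|^2+C_\nu k_R\int_B|u|^2,\qquad
k_R=\Big(\frac\Theta{R^2}\Big)^{d-1}+\frac{\Theta^{1/2}}R.
\]
We sum this over a cover of $B_R(y)$ by unit balls of bounded overlap contained in $B_{3R}(y)$, and insert the result in \eqref{local}. With $\nu$ fixed and small, we get
\begin{equation}\label{linearized}
E_R(t)\le CE_R(0)+C\int_0^t\min\{R^d,E_R\}\,d\tau+C\int_0^tk_RE_R\,d\tau\qquad(R\ge R_0).
\end{equation}

Define a radius $\rho(t)$ by
\begin{equation}\label{radius}
\rho'=\rho\,k_\rho=\Theta^{d-1}\rho^{3-2d}+\Theta^{1/2},\qquad\rho(0)=R_0.
\end{equation}
It is increasing and exists for all time, since $\Theta$ is locally bounded and $3-2d<0$. Fix $t$ and $R\ge\rho(t)$. For $\tau\le t$ we have $R\ge\rho(\tau)$, and hence $Rk_R(\tau)\le\rho'(\tau)$. Thus
\[
\int_0^tk_R\,d\tau\le\frac{\rho(t)}R\le1.
\]
We apply Gronwall's inequality to \eqref{linearized} with this fixed $R$, using either entry of the minimum. This gives
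\begin{equation}\label{above}
E_R(t)\le C\min\big\{E_R(0)+tR^d,\ e^{Ct}E_R(0)\big\}\qquad\text{whenever }R\ge\rho(t).
\end{equation}
It remains to bound $\rho(T)$ in terms of $Z$ and $T$. We use $\Theta(t)\le1+2E_{\rho(t)}(t)$.

{\em Case I: $d=2$.} By covering, $E_R(0)\le CR^2Z(1)$. Hence \eqref{above} gives $\Theta\le C(1+t+Z(1))\rho^2$, and \eqref{radius} gives
\[
\rho'\le C(1+t+Z(1))\rho.
\]
Integration yields the stated value of $R_T$.

{\em Case II: $d=3$.} Now \eqref{above} gives $\Theta\le Ce^{Ct}(\rho^2+Z(\rho))$. Therefore $\rho'\le Ce^{Ct}\rho^{-3}(\rho^2+Z(\rho))^2$, and
\[
\int_{R_0}^{\rho(T)}\frac{R^3\,dR}{(R^2+Z(R))^2}\le Ce^{CT}.
\]
By \eqref{osgood}, this bounds $\rho(T)$.
\end{proof}

\section{Weak Solutions}

From now on we write
\[
U=(Q,\na Q,u),\qquad X^s=X^s(0,T)=L^\infty H^s\cap L^2H^{s+1}.
\]
We consider initial data
\begin{equation}\label{data}
\bar Q\in H^1_\ul(\R^d;S_0^d),\qquad\bar u\in L^2_\ul(\R^d;\R^d),\qquad\na\cdot\bar u=0,
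\end{equation}
and put $\bar U=(\bar Q,\na\bar Q,\bar u)$.

\begin{Definition}
A pair $(Q,u)$ with values in $S_0^d\times\R^d$ is a global weak solution of \eqref{sys} with data \eqref{data} if:
\begin{enumerate}
\item[(i)] $U\in X^0_\ul(0,T)$ for every $T>0$;
\item[(ii)] system \eqref{reg} with $\ve=0$ holds in distributions, and $(Q,u)(t)\to(\bar Q,\bar u)$ in distributions as $t\to0$.
\end{enumerate}
\end{Definition}

No energy inequality is required, and the finite energy weak solutions of \cite{CMWZ} are included. The projected form of the momentum equation is the usual normalization of the pressure for nondecaying flows. It excludes the spurious solutions $Q=0$, $u=u(t)$, $P=-u'(t)\cdot x$ with $u'\ne0$.

\begin{Theorem}\label{thm-ex}
Let $(\bar Q,\bar u)$ satisfy \eqref{data}, and set
\[
Z(R)=\sup_y\int_{B_R(y)}\big(|\bar u|^2+|\na\bar Q|^2+|\bar Q-Q_*|^2+|\bar Q-Q_*|^4\big)\,dx.
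\]
Suppose that $d=2$, or that $d=3$ and \eqref{osgood} holds. Then \eqref{sys} has a global weak solution with these data. It satisfies \eqref{apriori} for every $T>0$, with $R_T$ as described in Proposition \ref{prop-apriori}.
\end{Theorem}

\begin{Remark}\label{rem-ex}
For $d=2$, the theorem gives $\|U\|_{X^0_\ul}\le e^{C(1+T)^2}$, with $C$ depending on $Z(1)$. The energy and the accumulated dissipation per unit area grow at most linearly:
\[
\limsup_{R\to\infty}R^{-2}E_R(T)\le C(Z(1)+T).
\]
For $d=3$, condition \eqref{osgood} holds if $Z(R)=O(R^2\sqrt{\log R})$. In both dimensions, if $Q_*=0$ and the data are in $H^1\times L^2$, then $Z$ is bounded. Letting $R\to\infty$ in \eqref{apriori} then gives $\|U\|_{X^0}\le Ce^{CT}$, with $C$ depending on the data, and we recover \cite[Theorem 3.1]{CMWZ}.
\end{Remark}

The proof occupies the next three subsections.

\subsection{Regularized Solutions}\label{ss-reg}
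Let $0<\ve\le1$, and suppose for now that $(\bar Q-Q_*,\bar u)\in H^1\times L^2$. We construct a regularized solution by Friedrichs' scheme. Let $J_k$ be the Fourier projection onto $\{|\xi|\le k\}$. For $(\tQ,u)$ in the range of $J_k$, with $Q\in S_0^d$ and $\na\cdot u=0$, consider
\begin{align*}
&\del_tQ+J_k\big(u\cdot\na Q-S(Q)\na u\big)=\Gamma J_kH,\\
&\del_tu+\ve\Delta^2u-\mu\Delta u
=-\pa J_k\big(u\cdot\na u+\na Q:J_kH+\na\cdot(S(Q)^*J_kH-\kappa\tQ)\big),
\end{align*}
with initial value $J_k(\bar Q-Q_*,\bar u)$. Here $(\na Q:H)_\alpha=\del_\alpha Q:H$. This is a locally Lipschitz ordinary differential equation in $L^2$. Pair its equations with $-J_kK=M\tQ-J_kH$ and with $u$. Since $\int\tQ:(u\cdot\na Q)=0$, we find
\begin{align*}
\frac d{dt}\int e&+\ve\|\Delta u\|_{L^2}^2+\mu\|\na u\|_{L^2}^2+\Gamma\|J_kK\|_{L^2}^2\\
&=\int\tQ:\big(MS(Q)\na u-M\Gamma J_kK-\kappa\na u\big)\\
&\le\frac\mu2\|\na u\|_{L^2}^2+\frac\Gamma2\|J_kK\|_{L^2}^2+C\int e.
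\end{align*}
So the solution is global, and $(\tQ,u)$ is bounded in $L^\infty H^1\times L^\infty L^2$ uniformly in $k$. The embedding $H^1\subset L^6$ bounds $W'(Q)$ in $L^\infty L^2$. Since $\Delta Q=J_kK+J_kW'(Q)$, both $\tQ$ and $u$ are bounded in $L^2H^2$.

In particular, $u$ is bounded in $L^2L^\infty$ and $\na u$ in $L^2L^6$. Hence $u\cdot\na Q$ and $S(Q)\na u$ are bounded in $L^2L^2$, and so is $\del_tQ$. The terms $u\cdot\na u$ and $\na Q:J_kH$ are bounded in $L^2L^1\subset L^2H^{-2}$, and $S(Q)^*J_kH$ in $L^2(L^2+L^{3/2})\subset L^2H^{-1}$. Thus $\del_tu$ is bounded in $L^2H^{-2}$.

By the Aubin-Lions lemma, along a subsequence $U$ converges strongly in $L^2_\loc$ in space and time, and almost everywhere. The functions $\na u$ and $J_kH$ converge weakly in $L^2L^2$ to the corresponding functions of the limit. Each remaining nonlinear term is a product of a strongly convergent and a weakly convergent factor, so we can let $k\to\infty$. Finally, $\na Q:H$ differs from $\na\cdot(\na Q\odot\na Q)$ by a gradient. The limit therefore solves \eqref{reg}. The continuity in \eqref{class} follows from the other three properties listed there.

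\subsection{Truncation of the Data}
We return to the data of Theorem \ref{thm-ex}. Put $\chi^n=\chi(\cdot/n)$ and $\bar Q_n=Q_*+\chi^n(\bar Q-Q_*)$. To truncate $\bar u$, we use the averaged Poincar\'e homotopy ({\it cf.} \cite{IL}). Write $v\wedge w=v\otimes w-w\otimes v$, and for $x\in B_{2n}$ let
\[
\Psi_n(x)=\frac1{|B_{2n}|}\int_{B_{2n}}\int_0^1\theta^{d-2}\,\bar u\big(z+\theta(x-z)\big)\wedge(x-z)\,d\theta\,dz.
\]
The substitution $z'=z+\theta(x-z)$, in which $1-\theta\ge|x-z'|/(4n)$, gives
\[
|\Psi_n(x)|\le C\int_{B_{2n}}|x-z'|^{1-d}|\bar u(z')|\,dz'.
\]
For smooth solenoidal $\bar u$, the divergence in $x$ of the integrand defining $\Psi_n$ is $\frac d{d\theta}[\theta^{d-1}\bar u(z+\theta(x-z))]$. Hence $\na\cdot\Psi_n=\bar u$ in $B_{2n}$. By mollification, the same holds for our data.

Set $\bar u_n=\na\cdot(\chi^n\Psi_n)$. This field has compact support and equals $\bar u$ on $B_n$. It is solenoidal because $\Psi_n$ is skew. Moreover,
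\[
|\bar u_n|\le|\bar u|+C\big(n^{-1}|x|^{1-d}1_{\{|x|<4n\}}\big)*|\bar u|,
\]
and the kernel is bounded in $L^1$ uniformly in $n$. By Minkowski's inequality, the data $(\bar Q_n,\bar u_n)$ satisfy $E_R(0)\le CZ(R)$ for all $R\ge1$ and all $n$.

\subsection{Compactness and Convergence as $n\to\infty$}
Let $(Q_n,u_n)$ be the solution from \S\ref{ss-reg} with data $(\bar Q_n,\bar u_n)$ and $\ve=1/n$. Proposition \ref{prop-apriori} applies with $CZ$ in place of $Z$. So \eqref{apriori} holds uniformly in $n$, and $U_n$ is bounded in $X^0_\ul$ for each $T$. By interpolation, $u_n$ is bounded in $(L^3L^3)_\ul$. By \eqref{stress}, $\Sigma_n$ is bounded in $(L^{3/2}L^{3/2})_\ul$. The equations and \eqref{decay} then bound $\del_t(Q_n,u_n)$ in $L^{3/2}H^{-4}_\loc$.

The Aubin-Lions lemma and a diagonal argument give a subsequence such that
\[
U_n\to U\quad\text{in $L^2_\loc$ and a.e.},\qquad(\na U_n,H_n)\rightharpoonup(\na U,H)\quad\text{in }L^2_\loc
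\]
on $[0,\infty)\times\R^d$. As before, the products converge in distributions, and so $\Sigma_n\rightharpoonup\Sigma$ in $L^{3/2}_\loc$. By \eqref{decay}, the contribution of $\{|x|>L\}$ to $\iint\Sigma_n:\na\pa\psi$ is $O(1/L)$ uniformly in $n$. Hence $\pa\na\cdot\Sigma_n\to\pa\na\cdot\Sigma$ in distributions. The term $n^{-1}\Delta^2u_n$ tends to zero. The bound on the time derivatives shows that the initial data are attained, and \eqref{apriori} persists by lower semicontinuity. This proves Theorem \ref{thm-ex}. \qed

\section{Higher Regularity in Two Dimensions}

In \S\S4--6 we take $d=2$, so that $Q_*=0$ and $f(Q)=aQ+c|Q|^2Q$. Set
\[
s_*=3/2\quad\text{if }\lambda\ne0,\qquad s_*=\infty\quad\text{if }\lambda=0.
\]
Constants may now depend on the Sobolev exponents as well.

\begin{Theorem}\label{thm-reg}
Let $0<s<s_*$, and let $(Q,u)$ be any global weak solution. Then $U\in X^s_\ul(t_0,T)$ whenever $0<t_0<T$. If $(\bar Q,\bar u)\in H^{s+1}_\ul\times H^s_\ul$, then also
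\begin{equation}\label{high}
\|U\|_{X^s_\ul(0,T)}\le\big(1+\|\bar U\|_{H^s_\ul}\big)^C\exp(A^C),\qquad A=2+T+\|U\|_{X^0_\ul(0,T)}.
\end{equation}
If $U\in X^0(0,T)$, the same statements hold without the subscripts $\ul$.
\end{Theorem}

By Remark \ref{rem-ex} and Theorem \ref{thm-un} below, the bound is at most $\exp\exp(C(1+T)^2)$ in general, and $\exp\exp(C(1+T))$ for data in $H^{s+1}\times H^s$. Here $C$ depends on the data.

The proof uses an estimate for the linear system
\begin{equation}\label{lin}
\begin{cases}
\del_tq-\Gamma\Delta q=S(Q)\na v+g,\\
\del_tv-\mu\Delta v=\pa\na\cdot\big(-S(Q)^*\Delta q+G\big),\qquad\na\cdot v=0,
\end{cases}
\end{equation}
where $Q$ comes from a weak solution. Let $-1/2\le\sigma<s_*$ and $N\ge1$. We denote by $m$ the Fourier multiplier with symbol
\begin{equation}\label{symbol}
m(\xi)=\min\big\{\jb\xi^\sigma,\,N\jb\xi^{-1/2}\big\},
\end{equation}
and we put
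\begin{equation}\label{ell}
\ell=1\quad\text{if }\sigma\le1,\qquad\ell=\max\{\sigma,4/3\}\quad\text{if }\sigma>1.
\end{equation}
For $y\in\R^2$, let $\phi=\chi_y$ and $\tp=\chi((\cdot-y)/2)$, so that $\tp=1$ near the support of $\phi$. Write
\begin{gather*}
V=(q,\na q,v),\qquad V_\phi=(\phi q,\na(\phi q),\phi v),\\
\sX=\|mV_\phi\|_{L^2}^2,\qquad\sY=\|mV_\phi\|_{H^1}^2,\qquad
\omega=\big(1+\|\tp U\|_{L^2}^6\big)\big(1+\|\tp U\|_{H^1}^2\big).
\end{gather*}
Then $\int_0^T\omega\,dt\le A^C$ for every $y$. The supremum over $y$ of a Sobolev norm of $V_\phi$ is equivalent to the corresponding uniformly local norm of $V$.

\begin{Proposition}\label{prop-lin}
Let $(q,v)$ solve \eqref{lin}, with $V\in X^0_\ul$ and $g,G\in(L^2H^{-1/2})_\ul$. Suppose that
\[
\Lambda=1+\|Q\|_{(L^\infty H^\ell)_\ul},\quad
\mathcal V=\|V\|_{(L^2H^{\sigma+3/4})_\ul},\quad
\mathcal W=\|G\|_{(L^2H^{\sigma-3/4})_\ul}
\]
are finite. Then $\sX$ is absolutely continuous, and
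\begin{equation}\label{key}
\sX'+c_0\sY\le C\omega\sX+C\|m(\phi g,\phi G)\|_{L^2}^2+\mathcal R,
\end{equation}
where $\mathcal R\ge0$ and $\int_0^T\mathcal R\,dt\le C(\Lambda^2\mathcal V^2+\mathcal V\mathcal W)$. The constants do not depend on $y$, $N$ or $T$. The same holds with $\phi=\tp=1$ and global norms.
\end{Proposition}

This is proved in Appendix B. The critical term $\omega\sX$ involves only the cutoff that defines $\sX$. The interaction with other balls is contained in $\mathcal R$, which is of lower order.

\begin{proof}[Proof of Theorem \ref{thm-reg}]
The pair $(q,v)=(Q,u)$ solves \eqref{lin} with
\[
g=-u\cdot\na Q-\Gamma f(Q),\qquad G=-u\otimes u-\na Q\odot\na Q+S(Q)^*f(Q)+\kappa Q.
\]
Thus $(g,G)=\mathcal B(U,U)+p(Q)$. Here $\mathcal B$ is bilinear, and $p$ is a polynomial without constant term in $\lambda|Q|$ and the entries of $Q$.

Assume first that $\bar U\in H^s_\ul$. Let $r\in\{0,\frac14,\frac12,\dots\}$ with $r<s$, and suppose that $U\in X^r_\ul$. We show that $U\in X^\sigma_\ul$ for $\sigma=\min\{s,r+\frac14\}$. Call a quantity \emph{controlled} if it is bounded by a power of $2+T+\|U\|_{X^r_\ul}$, uniformly in $y$ and $N$. Since $\ell\le r+1$ and $\sigma+\frac34\le r+1$, both $\Lambda$ and $\mathcal V$ are controlled.

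The norm of $p(Q)$ in $(L^2H^\sigma)_\ul$ is controlled. For $\sigma\le1$, this follows from $|\na p(Q)|\le C(1+|Q|^3)|\na Q|$, with $Q\in(L^\infty L^{12})_\ul$ and $\na Q\in(L^4L^4)_\ul$. For $\sigma>1$, it follows from Lemma \ref{lem-abs}, since $H^\sigma$ is an algebra and $Q\in(L^\infty H^\sigma)_\ul$.

For the bilinear term we distinguish two cases. If $r\ge\frac14$, then $U\in(L^4H^{r+1/2})_\ul$ by interpolation. By \eqref{product}, the norm of $\mathcal B(U,U)$ in $(L^2H^{r+1/4})_\ul$ is controlled.

If $r=0$, the norm of $\mathcal B(U,U)$ in $(L^2L^{4/3})_\ul\subset(L^2H^{-1/2})_\ul$ is controlled, and hence so is $\mathcal W$. We write
\[
\phi\,\mathcal B(U,U)=\mathcal B(\tp U,V_\phi)-\mathcal B\big(\tp U,(0,Q\na\phi,0)\big).
\]
The last term is a product of factors in $L^2H^1$ and $L^\infty H^1$, so its norm in $L^2H^{1/4}$ is controlled. For the other term, \eqref{mprod} gives
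\[
C\|m\mathcal B(\tp U,V_\phi)\|_{L^2}^2\le C\|\tp U\|_{H^{1/2}}^2\sX^{1/2}\sY^{1/2}\le\frac{c_0}2\sY+C\omega\sX.
\]

In both cases \eqref{key} becomes
\begin{equation}\label{closed}
\sX'+\frac{c_0}2\sY\le C\omega\sX+\mathcal R_1,
\end{equation}
where $\mathcal R_1\ge0$ and $\int_0^T\mathcal R_1\,dt$ is controlled. We apply Gronwall's inequality, let $N\to\infty$ by monotone convergence, and take the supremum over $y$. This gives $U\in X^\sigma_\ul$. At each step the exponential factor is at most $\exp(A^C)$, so finitely many steps yield \eqref{high}.

For general data, we use the inductive hypothesis that $U\in X^r_\ul(t_1,T)$ for every $t_1>0$. We work on $(t_1,T)$ and multiply \eqref{closed} by $t-t_1$. This removes the initial value and adds the term $\sX$, whose integral is at most $C\mathcal V^2$. Hence $U\in X^\sigma_\ul(t_0,T)$ for every $t_0>t_1$. Finally, the statements with global norms follow by taking $\phi=\tp=1$ throughout.
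\end{proof}

\section{Uniqueness of Weak Solutions in Dimension Two}

\begin{Theorem}\label{thm-un}
Let $(Q_1,u_1)$ and $(Q_2,u_2)$ be global weak solutions in $\R^2$. For every $T>0$,
\[
\|U_1-U_2\|_{X^{-1/2}_\ul(0,T)}\le C\big(\|\bar Q_1-\bar Q_2\|_{H^{1/2}_\ul}+\|\bar u_1-\bar u_2\|_{H^{-1/2}_\ul}\big),
\]
where $C$ depends only on the coefficients, on $T$, and on the norms of $U_1,U_2$ in $X^0_\ul(0,T)$. In particular, a weak solution is determined by its initial data.
\end{Theorem}

\begin{proof}
Constants in this proof have the dependence just stated. The difference $(q,v)=(Q_1-Q_2,u_1-u_2)$ solves \eqref{lin} with $Q=Q_1$. Writing $S_i=S(Q_i)$, the forces are
\begin{align*}
g={}&-u_1\cdot\na q-v\cdot\na Q_2+(S_1-S_2)\na u_2-\Gamma\big(f(Q_1)-f(Q_2)\big),\\
G={}&-u_1\otimes v-v\otimes u_2-\na Q_1\odot\na q-\na q\odot\na Q_2\\
&-(S_1-S_2)^*\Delta Q_2+S_1^*f(Q_1)-S_2^*f(Q_2)+\kappa q.
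\end{align*}
Since $S$ is Lipschitz,
\begin{equation}\label{forces}
\begin{gathered}
|g|+|G|\le Cw_1|V|+Cw_2|q|,\\
w_1=|U_1|+|U_2|,\qquad w_2=1+|\na U_2|+|Q_1|^3+|Q_2|^3.
\end{gathered}
\end{equation}
Here $w_1\in(L^\infty L^2\cap L^4L^4)_\ul$ and $w_2\in(L^2L^2)_\ul$. In particular, $g$ and $G$ belong to $(L^2L^{4/3})_\ul\subset(L^2H^{-1/2})_\ul$.

We apply Proposition \ref{prop-lin} with $\sigma=-1/2$ on $(0,\tau)$, where $\tau\le\min\{1,T\}$. Let $\mathcal N=\|V\|_{X^{-1/2}_\ul(0,\tau)}$, which is finite. Since $X^{-1/2}\subset L^{8/3}H^{1/4}$, we have $\mathcal V\le C\tau^{1/8}\mathcal N$. Since $L^1\subset H^{-5/4}$, \eqref{forces} gives
\[
\mathcal W\le C\|V\|_{(L^2L^2)_\ul}+C\|q\|_{(L^\infty L^2)_\ul}\le C\mathcal N.
\]
Hence $\int_0^\tau\mathcal R\,dt\le C\tau^{1/8}\mathcal N^2$. Next, $L^{4/3}\subset H^{-1/2}$ and $H^{1/2}\subset L^4$, so
\begin{align*}
\|m(\phi g,\phi G)\|_{L^2}^2\le{}&C\|\tp w_1\|_{L^4}^2\sX^{1/2}\sY^{1/2}+C\|\tp w_2\|_{L^2}^2\sX\\
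&+C\|\tp w_1\|_{L^2}^2\|q\na\phi\|_{L^4}^2.
\end{align*}
The integral of the last term over $(0,\tau)$ is at most $C\tau\mathcal N^2$. Thus \eqref{key} yields
\[
\sX'+\frac{c_0}2\sY\le C\big(\omega+\|\tp w_1\|_{L^4}^4+\|\tp w_2\|_{L^2}^2\big)\sX+\mathcal R_1,\qquad
\int_0^\tau\mathcal R_1\,dt\le C\tau^{1/8}\mathcal N^2.
\]
The integral of the coefficient of $\sX$ over $(0,T)$ is bounded uniformly in $y$. We apply Gronwall's inequality for each $y$ and then take the supremum. The result is
\[
\mathcal N^2\le C\|V(0)\|_{H^{-1/2}_\ul}^2+C\tau^{1/8}\mathcal N^2.
\]
Choose $\tau$ so that $C\tau^{1/8}\le1/2$. The same argument works on every subinterval of $(0,T)$ of length at most $\tau$, and finitely many repetitions finish the proof.
\end{proof}

\section{Loss of Regularity in Dimension Two}

\begin{Theorem}\label{thm-loss}
Let $\lambda\ne0$, and let the other coefficients be arbitrary.
\begin{enumerate}
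\item[(i)] There are compactly supported data in $H^3\times H^2$ whose weak solution satisfies $Q\notin L^2(0,T;H^{7/2}(B_2))$ for every $T>0$.
\item[(ii)] There are data in $C_c^\infty$ whose weak solution satisfies $U\notin X^s_\ul(0,T)$ for every $s>2$ and every $T>0$.
\end{enumerate}
Consequently, for every $s\ge3/2$ there are compactly supported data in $H^{s+1}\times H^s$ whose weak solution does not belong to $X^s_\ul(0,T)$ for any $T>0$.
\end{Theorem}

\begin{Remark}
Together with Theorem \ref{thm-un}, this shows that \cite[Theorem 4.1]{CMWZ} does not hold when $\lambda\ne0$ and $s\ge3/2$. The proof in \cite[Appendix B]{CMWZ} bounds the dyadic blocks of $|Q|$ by those of $Q$, which is not possible in general. Theorem \ref{thm-reg} confirms the statement in all the remaining cases.
\end{Remark}

Both parts use the fourth difference
\[
\delta_h^4g(r)=g(r+2h)-4g(r+h)+6g(r)-4g(r-h)+g(r-2h),
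\]
which annihilates cubic polynomials. Constants in this section may depend on the chosen solution.

\begin{proof}[Proof of {\rm (i)}]
{\em Step 1: A steady flow with $Q=0$ on a circle.} Use polar coordinates $(r,\vartheta)$. Let $O_\vartheta$ be the rotation by $\vartheta$, and let $\sJ=O_{\pi/2}$ and $\sN=e_2\otimes e_1$. Consider equivariant fields
\begin{equation}\label{ansatz}
Q=O_\vartheta\sQ(r)O_\vartheta^\top,\qquad u=w(r)\sJ x,\qquad\gamma=rw'.
\end{equation}
Then $\na u=w\sJ+\gamma\,e_\vartheta\otimes e_r$ and $\del_\vartheta Q=\sJ Q-Q\sJ=2\sJ Q$. In particular, $u\cdot\na Q=S(Q)(w\sJ)$. On the ray $\vartheta=0$, the steady equation for $Q$ is $\Gamma H=-\gamma S(\sQ)\sN$, that is,
\begin{equation}\label{ode1}
\sQ''=-r^{-1}\sQ'+4r^{-2}\sQ+f(\sQ)-\Gamma^{-1}\gamma S(\sQ)\sN.
\end{equation}
Let $\mathbb T=2\mu D+\Sigma$, and let $\zeta=\mathbb T:\sN$ on this ray. Substituting for $H$, we find
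\begin{equation}\label{ode2}
\zeta=\gamma\big(\mu+\Gamma^{-1}|S(\sQ)\sN|^2\big)+\kappa\sQ:\sN-2r^{-1}(\sJ\sQ):\sQ'.
\end{equation}
The angular component of $\na\cdot\mathbb T$ vanishes exactly when
\begin{equation}\label{ode3}
\zeta'=-r^{-1}\big(\zeta+\mathbb T:\sN^\top\big).
\end{equation}
The radial component depends only on $r$, so it is balanced by a pressure.

Equation \eqref{ode2} expresses $\gamma$ as a locally Lipschitz function of $(r,\sQ,\sQ',\zeta)$. The same is then true of $\mathbb T:\sN^\top$, to which $u\otimes u$ does not contribute. So \eqref{ode1} and \eqref{ode3} form a locally Lipschitz system of ordinary differential equations. We solve it on an interval $|r-1|\le4r_0<1$ with
\[
\sQ(1)=0,\qquad|\sQ'(1)|=1,\qquad\zeta(1)=\mu.
\]
Then $\gamma(1)=1$. We recover $w$ from $rw'=\gamma$. This gives a steady solution $(Q^\circ,u^\circ)\in C^{2,1}\times C^{1,1}$ on the annulus, with profile $\sQ^\circ$.

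We have $|\sQ^\circ|=|r-1|+O((r-1)^2)$ and $\gamma=1+O(|r-1|)$. Up to an affine function of $r$ and an error $O((r-1)^2)$, the right side of \eqref{ode1} therefore equals $-\frac\lambda{2\Gamma}|r-1|(\sN+\sN^\top)$. Hence
\[
\sQ^\circ(r)=\text{(a cubic polynomial)}-\frac\lambda{12\Gamma}|r-1|^3(\sN+\sN^\top)+O((r-1)^4).
\]
The continuous function $\delta_1^4(|\cdot|^3)$ equals $8$ at the origin. By scaling, there are $c_0>0$ and $0<h_0<r_0/2$ such that
\begin{equation}\label{lower}
\|\delta_h^4\sQ^\circ\|_{L^2(|r-1|<r_0)}\ge2c_0h^{7/2}\qquad\text{for }0<h\le h_0.
\end{equation}

{\em Step 2: The solution stays exponentially close to the steady flow.} Define $(\bar Q,\bar u)$ by multiplying $(Q^\circ,u^\circ)$ by a smooth radial cutoff that equals $1$ for $|r-1|\le3r_0$ and is supported in $|r-1|<4r_0$. These data lie in $H^3\times H^2$, and $\na\cdot\bar u=0$. By Theorem \ref{thm-un}, the weak solution $(Q,u)$ is equivariant under rotations. An equivariant solenoidal field on $\R^2$ has no radial component, so the solution has the form \eqref{ansatz}, with a profile $\sQ(t,r)$. By Theorem \ref{thm-reg}, $U\in X^{5/4}_\ul(0,1)$. In particular, $U$ is bounded.

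On the annulus, let $(q,v)=(Q-Q^\circ,u-u^\circ)$, and define $g,G$ as in \S5. Since $U$, $U^\circ$ and $\na U^\circ$ are bounded, \eqref{forces} gives $|g|+|G|\le C|V|$. Let $\psi$ be smooth, radial and supported in $|r-1|<3r_0$. The field $\psi^2v$ is solenoidal, so it does not see the pressure. With $S=S(Q)$, we obtain
\begin{align*}
\frac12\frac d{dt}\int\psi^2|V|^2={}&\int(\Gamma\Delta q+S\na v+g):(\psi^2q-\psi^2\Delta q-2\psi\na\psi\cdot\na q)\\
&-\int(\mu\na v-S^*\Delta q+G):(\psi^2\na v+2\psi\,v\otimes\na\psi)\\
\le{}&C\int(\psi^2+|\na\psi|^2)|V|^2.
\end{align*}
In the last step, the two terms $\psi^2S\na v:\Delta q$ cancel. The other terms containing $\Delta q$ or $\na v$ are absorbed by $\psi^2(\Gamma|\Delta q|^2+\mu|\na v|^2)$.

We now use an exponential weight, following Gaffney's method \cite{Gaf}. Let $0\le\varphi\le1$ be smooth and radial, equal to $1$ for $|r-1|\le2r_0$ and supported in $|r-1|<3r_0$. Take $\psi=e^{k\varphi}-1$ with $k\ge1$, so that $|\na\psi|\le Ck(1+\psi)$. Since $V$ is bounded, $I(t)=\int\psi^2|V|^2$ satisfies
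\[
I'\le C_1k^2(I+1),\qquad I(0)=0.
\]
Thus $I(t)\le e^{C_1k^2t}$. For a given small $t$, we choose $k=1/(C_1t)$ and obtain
\begin{equation}\label{close}
\int_{|r-1|\le2r_0}|V(t)|^2\,dx\le4e^{-1/(C_1t)}.
\end{equation}

{\em Step 3: Divergence of the norm.} Put $h(t)=e^{-1/(8C_1t)}$. For small $t$, \eqref{lower} and \eqref{close} imply
\[
\|\delta_h^4\sQ(t)\|_{L^2(|r-1|<r_0)}\ge c_0h^{7/2}\qquad\text{for }h(t)\le h\le h_0.
\]
Plancherel's theorem gives $\int_0^\infty h^{-8}\|\delta_h^4g\|_{L^2(\R)}^2\,dh\le C\|g\|_{H^{7/2}(\R)}^2$. We apply this to a cutoff of $\sQ(t)$. Since polar coordinates are smooth on the annulus,
\[
C\|Q(t)\|_{H^{7/2}(B_2)}^2\ge\int_{h(t)}^{h_0}\frac{dh}h=\frac1{8C_1t}+\log h_0.
\]
The right side is not integrable at $t=0$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
We place a defect in a straining flow:
\[
\bar Q=\chi(x)\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix},\qquad\bar u=(-\del_2,\del_1)(\chi x_1x_2).
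\]
Suppose that $U\in X^{2+\theta}_\ul(0,T)$ for some $0<\theta<1$ and $T>0$. Write the first equation of \eqref{sys} as
\begin{equation}\label{isolate}
\lambda|Q|D=\del_tQ+g,\qquad g=u\cdot\na Q+Q\Omega-\Omega Q-\Gamma H.
\end{equation}
By Sobolev embedding, $(Q,u)\in L^\infty(0,T;C^{2,\theta}\times C^{1,\theta})$ on $B_1$, and
\[
\mathsf n(t)=\|Q(t)\|_{C^{3,\theta}(B_1)}+\|g(t)\|_{C^{1,\theta}(B_1)}\in L^2(0,T).
\]
It follows that $\del_tQ$ is bounded on $(0,T)\times B_1$. By compactness and weak continuity in time, $Q$, $\na Q$ and $D$ are continuous on $[0,T]\times\overline B_1$.

The zero of $\bar Q$ at the origin is nondegenerate, and the initial strain there is nonzero. By degree theory, for every small $t_0$ there is $x_0\in B_{1/2}$ such that $Q=0$, $\del_1Q\ne0$ and $D\ne0$ at $(t_0,x_0)$. Choose such a $t_0>0$ that is a Lebesgue point of $\mathsf n$. For $|j|\le2$ and $t_0\le t\le t_0+h^2$, we have uniformly
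\[
(|Q|D)(t,x_0+jhe_1)=|j|h\,(|\del_1Q|D)(t_0,x_0)+o(h).
\]
Fix $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. Apply $\delta_h^4$ in $x_1$ to \eqref{isolate} at $x_0$, and integrate against $\eta((t-t_0)/h^2)$. The left side gives
\[
-4\lambda h^3(|\del_1Q|D)(t_0,x_0)+o(h^3).
\]
After an integration by parts in time, the right side is bounded by
\[
C\int_{t_0}^{t_0+h^2}\big(h^{-2}|\delta_h^4Q|+|\delta_h^4g|\big)\,dt\le Ch^{1+\theta}\int_{t_0}^{t_0+h^2}\mathsf n\,dt=O(h^{3+\theta}).
\]
This is a contradiction as $h\to0$.
\end{proof}

The last assertion of Theorem \ref{thm-loss} follows from (i) when $3/2\le s\le2$, and from (ii) when $s>2$.

\appendix

\section{Some Basic Lemmas}

Part (i) of the first lemma is the usual local decomposition of the pressure ({\it cf.} \cite{LR,BT}).

\begin{Lemma}\label{lem-pressure}
The following hold with constants independent of $y$, $R$ and $T$.
\begin{enumerate}
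\item[(i)] Let $1<p<\infty$, $\Sigma\in L^pL^p$ and $P=\Delta^{-1}\del_\alpha\del_\beta\Sigma_{\alpha\beta}$. There is a function $P_{y,R}(t)$ such that
\[
\|P-P_{y,R}\|_{L^p((0,T)\times B_{2R}(y))}\le C\sup_z\|\Sigma\|_{L^p((0,T)\times B_R(z))}.
\]
\item[(ii)] For every $s\in\R$, $\ \|[\chi_y,\pa\na\cdot]\Sigma\|_{L^2H^s}\le C\|\Sigma\|_{(L^2H^s)_\ul}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The Calder\'on-Zygmund theorem bounds the contribution of $\Sigma1_{B_{4R}(y)}$. The oscillation on $B_{2R}(y)$ of the remaining contribution is at most
\[
CR\int_{|z-y|>4R}\frac{|\Sigma(t,z)|}{|z-y|^{d+1}}\,dz\le C\sum_{j\in\mathbb Z^d}\jb j^{-d-1}R^{-d/p}\|\Sigma(t)\|_{L^p(B_R(y+Rj))}.
\]
Minkowski's inequality finishes the proof.

(ii) The operator $\pa\na\cdot$ is convolution with a distribution $\mathcal K$ that is homogeneous of degree $-d-1$ and smooth away from the origin. Convolution with $\chi\mathcal K$ has a smooth symbol of order one. Its commutator with $\chi_y$ has order zero and depends only on the restriction of $\Sigma$ to $B_4(y)$, so it satisfies the estimate. The kernel $\mathcal K_1=(1-\chi)\mathcal K$ and all its derivatives are $O(\jb x^{-d-1})$. Hence convolution with $\mathcal K_1$ is bounded on $H^s$. Moreover, if $g$ is supported in $B_2(j)$, then
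\[
\|\chi_y(\mathcal K_1*g)\|_{H^s}\le C\jb{y-j}^{-d-1}\|g\|_{H^s}.
\]
We sum this over a partition of unity indexed by $j\in\mathbb Z^d$, after taking $L^2$ norms in time.
\end{proof}

From here on $d=2$. We use the standard product rule \cite{RS}:
\begin{equation}\label{product}
\|gh\|_{H^{s_3}}\le C\|g\|_{H^{s_1}}\|h\|_{H^{s_2}}.
\end{equation}
It holds if $s_1+s_2>0$, $s_3\le\min\{s_1,s_2\}$ and $s_3\le s_1+s_2-1$, provided that one of the last two inequalities is strict.

\begin{Lemma}\label{lem-abs}
If $0<s<s_*$ and $Q\in H^s(\R^2;S_0^2)$, then
\[
\|\lambda|Q|\|_{H^s}+\|S(Q)\|_{H^s}\le C\|Q\|_{H^s}.
\]
\end{Lemma}

\begin{proof}
If $\lambda=0$, then $S$ is linear. Otherwise we use the theorem of Bourdaud-Meyer \cite{BM}: for real-valued $g$ and $0<s<3/2$, one has $\||g|\|_{H^s}\le C\|g\|_{H^s}$. Let $E_\vartheta$ parametrize the unit circle of the plane $S_0^2$. Then $|Q|=\frac14\int_0^{2\pi}|Q:E_\vartheta|\,d\vartheta$, which reduces the claim to the scalar case.
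\end{proof}

\begin{Lemma}\label{lem-comm}
Let $\sigma\ge-1/2$, and let $m$ and $\ell$ be given by \eqref{symbol} and \eqref{ell}. Uniformly in $N\ge1$,
\begin{equation}\label{mcomm}
\|[m,g]h\|_{L^2}\le C\|g\|_{H^{5/4}}\|mh\|_{H^{-1/4}}+C\|g\|_{H^\ell}\|h\|_{H^{\sigma-1/4}}.
\end{equation}
If $\sigma\le1/4$, then also
\begin{equation}\label{mprod}
\|m(gh)\|_{L^2}\le C\|g\|_{H^{1/2}}\|mh\|_{H^{1/2}}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\xi=\zeta+\eta$, where $\zeta$ and $\eta$ are the frequencies of $g$ and $h$. If $\theta_i\in[0,1)$ and $\theta_1+\theta_2+\theta_3=1$, then
\begin{equation}\label{tri}
\iint\frac{|g_1(\zeta)g_2(\eta)g_3(\xi)|}{\jb\zeta^{\theta_1}\jb\eta^{\theta_2}\jb\xi^{\theta_3}}\,d\zeta\,d\eta\le C\prod_{i=1}^3\|g_i\|_{L^2}.
\end{equation}
This follows from Plancherel's theorem, H\"older's inequality and the embedding $H^\theta\subset L^{2/(1-\theta)}$. As a function of $\log\jb\xi$, the function $\log m$ is Lipschitz with slopes in $[-1/2,\sigma]$. We split the frequencies into three regions.

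{\em Region I: $\frac12\jb\eta\le\jb\xi\le2\jb\eta$.} Here $m(\xi)\le Cm(\eta)$, and
\begin{equation}\label{mean}
|m(\xi)-m(\eta)|\le Cm(\eta)\jb\zeta/\jb\eta.
\end{equation}
By duality, the contribution to \eqref{mcomm} is bounded using \eqref{tri} with exponents $(\frac14,\frac34,0)$. For \eqref{mprod} we use $(\frac12,\frac12,0)$.

{\em Region II: $\jb\xi<\frac12\jb\eta$.} Here $\jb\eta\le2\jb\zeta$, and $m(\xi)+m(\eta)\le2m(\eta)(\jb\eta/\jb\xi)^{1/2}$. Both estimates follow from \eqref{tri} with $(\frac12,0,\frac12)$.

{\em Region III: $\jb\xi>2\jb\eta$.} Here $\jb\xi\le2\jb\zeta$. If $\sigma\le1/4$, then $m(\xi)\le Cm(\eta)(\jb\zeta/\jb\eta)^{1/4}$, and \eqref{mprod} follows with $(\frac14,\frac34,0)$. If $\sigma\le1$, then \eqref{mean} still holds, and \eqref{mcomm} follows as in Region I. If $\sigma>1$, we use $|m(\xi)-m(\eta)|\le C\jb\zeta^\sigma$. We then apply \eqref{product}, with exponents $(\ell-\sigma,\sigma-\frac14,0)$, to the functions with Fourier transforms $\jb\zeta^\sigma|\hat g|$ and $|\hat h|$. This gives the second term in \eqref{mcomm}.
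\end{proof}

\section{The Proof of Inequality \eqref{key}}

We use the notation of Proposition \ref{prop-lin}, and write $(\cdot,\cdot)$ for the $L^2$ pairing. Put
\[
q_\phi=\phi q,\quad v_\phi=\phi v,\quad z=(1-\Delta)q_\phi,\quad\sS=S(\tp Q),\quad\Xi=-S(Q)^*\Delta q+G.
\]
Multiplying \eqref{lin} by $\phi$, we obtain
\begin{equation}\label{cut}
\begin{cases}
\del_tq_\phi-\Gamma\Delta q_\phi=\sS\na v_\phi+\phi g+r_1,\\
\del_tv_\phi-\mu\Delta v_\phi=\na\cdot(\sS^*z+\phi G+r_2)-\na\pi+r_3,
\end{cases}
\end{equation}
where
\begin{align*}
r_1&=-\Gamma[\Delta,\phi]q-\sS(v\otimes\na\phi),&r_2&=\sS^*\big([\Delta,\phi]q-q_\phi\big),\\
r_3&=[\phi,\pa\na\cdot]\Xi-\mu[\Delta,\phi]v,&\pi&=\Delta^{-1}\del_\alpha\del_\beta(\phi\Xi_{\alpha\beta}).
\end{align*}
By Lemma \ref{lem-abs}, $\|\sS\|_{L^\infty H^\ell}\le C\Lambda$. By \eqref{product}, multiplication by an element of $H^\ell$ maps $H^{\sigma+3/4}$ to $H^\sigma$, and $H^{\sigma-1/4}$ to $H^{\sigma-3/4}$. Together with Lemma \ref{lem-pressure}(ii), this gives
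\begin{equation}\label{remainders}
\begin{gathered}
\|(r_1,r_2)\|_{L^2H^\sigma}\le C\Lambda\mathcal V,\\
\|\Xi\|_{(L^2H^{\sigma-3/4})_\ul}+\|(r_3,\pi)\|_{L^2H^{\sigma-3/4}}\le C(\Lambda\mathcal V+\mathcal W).
\end{gathered}
\end{equation}

The terms $S(Q)\na v$ and $S(Q)^*\Delta q$ lie in $(L^2L^{4/3})_\ul\subset(L^2H^{-1/2})_\ul$. So $\del_tV_\phi\in L^2H^{-3/2}$. Since $m(\xi)\le N\jb\xi^{-1/2}$, we have $mV_\phi\in L^2H^1$ and $\del_tmV_\phi\in L^2H^{-1}$. Hence $\sX$ is absolutely continuous, and we may pair the equations in \eqref{cut} with $m^2z$ and $m^2v_\phi$. As $\na\cdot v_\phi=v\cdot\na\phi$, this gives
\[
\tfrac12\sX'+\min\{\Gamma,\mu\}(\sY-\sX)\le\mathcal I_1+\mathcal I_2+\mathcal I_3,
\]
where
\begin{align*}
\mathcal I_1&=\big(m(\sS\na v_\phi),mz\big)-\big(m(\sS^*z),m\na v_\phi\big),\\
\mathcal I_2&=\big(m(\phi g+r_1),mz\big)-\big(m(\phi G+r_2),m\na v_\phi\big),\\
\mathcal I_3&=\big(m\pi,m(v\cdot\na\phi)\big)+\big(mr_3,mv_\phi\big).
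\end{align*}

The leading parts of $\mathcal I_1$ cancel, and we are left with
\[
\mathcal I_1=\big([m,\sS]\na v_\phi,mz\big)-\big([m,\sS^*]z,m\na v_\phi\big).
\]
By Lemma \ref{lem-abs} and interpolation,
\[
\|\sS\|_{H^{5/4}}^8\le C\|\tp Q\|_{H^1}^6\|\tp Q\|_{H^2}^2\le C\omega,\qquad\|mV_\phi\|_{H^{3/4}}\le\sX^{1/8}\sY^{3/8}.
\]
Thus \eqref{mcomm} gives, for every $\nu>0$,
\begin{align*}
|\mathcal I_1|&\le C\omega^{1/8}\sX^{1/8}\sY^{7/8}+C\Lambda\|V_\phi\|_{H^{\sigma+3/4}}\sY^{1/2}\\
&\le\nu\sY+C_\nu\omega\sX+C_\nu\Lambda^2\|V_\phi\|_{H^{\sigma+3/4}}^2.
\end{align*}
Since $m(\xi)\le\jb\xi^\sigma$, the other two terms satisfy
\begin{align*}
|\mathcal I_2|&\le\nu\sY+C_\nu\|m(\phi g,\phi G)\|_{L^2}^2+C_\nu\|(r_1,r_2)\|_{H^\sigma}^2,\\
|\mathcal I_3|&\le C\|(r_3,\pi)\|_{H^{\sigma-3/4}}\|\tp v\|_{H^{\sigma+3/4}}.
\end{align*}
Choosing $\nu$ small, we obtain \eqref{key} with
\[
\mathcal R=C\big(\Lambda^2\|V_\phi\|_{H^{\sigma+3/4}}^2+\|(r_1,r_2)\|_{H^\sigma}^2+\|(r_3,\pi)\|_{H^{\sigma-3/4}}\|\tp v\|_{H^{\sigma+3/4}}\big).
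\]
The bound on $\int_0^T\mathcal R\,dt$ follows from \eqref{remainders}. The proof with $\phi=\tp=1$ is the same, and then $r_1=r_3=0$ and $\mathcal I_3=0$. \qed

\end{document}
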